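\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{ntn}{Notation}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Sharp Poincar\'e profiles]{Sharp Poincar\'e profiles for combinatorially Loewner boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

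\begin{abstract}
We determine, up to multiplicative constants, the separation profile and the $L^p$-Poincar\'e profiles, $1\le p<\infty$, of every hyperbolic group or hyperbolic cone whose boundary has the combinatorial $Q$-Loewner property. The separation profile is $n^{1-1/Q}$, and the factor $(\log n)^{1/Q}$ appears exactly at $p=Q$. We assume neither that the conformal dimension is attained nor that the boundary supports a Poincar\'e inequality. We also show that the formula fails for general hyperbolic groups: the double of a closed hyperbolic $3$-manifold group along a maximal cyclic subgroup has conformal dimension $2$, but its $L^2$-Poincar\'e profile is strictly larger than that of $\HH^3$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In the lattice $\mathbb{Z}^d$, any subgraph with $n$ vertices can be broken into pieces of at most half its size by deleting $O(n^{1-1/d})$ vertices. The \emph{separation profile} $\sep_X$ of Benjamini, Schramm and Tim\'ar \cite{BST} records the best bound of this kind in a graph $X$. Hume, Mackay and Tessera \cite{HMT} identified it with the first member of a family of coarse invariants, the \emph{Poincar\'e profiles} $\Lambda^p_X$. For rank one symmetric spaces and Bourdon's Fuchsian buildings whose boundary has conformal dimension $Q>1$, they found that
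\begin{equation}\label{intro.formula}
\Lambda^p_X(n)\asymp
\begin{cases}
n^{1-1/Q} & \text{if } 1\le p<Q,\\
n^{1-1/Q}(\log n)^{1/Q} & \text{if } p=Q,\\
n^{1-1/p} & \text{if } Q<p<\infty.
\end{cases}
\end{equation}
This paper addresses the problem of how far \eqref{intro.formula} extends among hyperbolic groups and spaces.

The proof of \eqref{intro.formula} in \cite{HMT} needs an optimal metric on the boundary. The upper bound for $p\le Q$ loses a factor $n^{\varepsilon}$ unless the conformal dimension is attained, and the lower bound uses an Ahlfors regular metric with a Poincar\'e inequality. Such metrics are known in few cases. A condition that can be checked much more often is the \emph{combinatorial Loewner property} (CLP) of Bourdon and Kleiner \cite{BK}. It holds for compact Loewner spaces, the Sierpi\'nski carpet, the Menger sponge and the boundaries of many Coxeter groups \cite{BK}, and for the boundaries of some buildings of dimension three and four \cite{Cla}. However, the CLP does not produce an optimal metric. Counterexamples were given by Anttila and Eriksson-Bique \cite{AE}, and the Sierpi\'nski carpet itself does not attain its conformal dimension \cite{CJQ,WWZ}. Our first result (Theorem \ref{thm.main1}) is that the CLP nevertheless implies \eqref{intro.formula}.

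Let us explain what replaces the optimal metric. The vertices $v$ of the hyperbolic cone $X$ over a space $Z$ are balls $B_v\subseteq Z$ of radius $r_v$. If $Z$ is Ahlfors $Q$-regular, the relevant fact is that $v\mapsto r_v$ lies in weak $\ell^Q(X)$. For an arbitrary finite measure $\nu$ on $Z$, we consider the mass that remains near $B_v$ after one much smaller ball is deleted:
\[
\nu^\sharp(v)=\inf_{y\in Z}\nu\bigl(M_*B_v\setminus B(y,\varepsilon_*r_v)\bigr).
\]
This function always lies in weak $\ell^1(X)$ (Lemma \ref{lem.weak}). On the other hand, the CLP allows curves to avoid any one small ball, so local modulus estimates can be expressed through $\nu^\sharp$. We use this observation twice. When $\nu$ is the energy distribution of an admissible weight, it gives test functions for the upper bound. When $\nu$ is the energy distribution of a random curve, it lets us draw an expander with $N$ vertices in $X$ using $O(N^{Q/(Q-1)})$ vertices, which gives the lower bound for $p<Q$.

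Our second result (Theorem \ref{thm.main2}) shows that some hypothesis is needed, even for groups. There is a hyperbolic group of conformal dimension $2$ with
\[
\Lambda^2(n)\gtrsim (n\log n\,\log\log n)^{1/2}.
\]
Thus the Poincar\'e profiles of a hyperbolic group of conformal dimension $Q>1$ are not determined by $Q$.

Besides \cite{HMT}, the closest earlier work that we know is by Hume and Mackay \cite{HM}. They identify the critical exponent of the profiles with the conformal dimension when the boundary is a product with an interval, and for certain Heintze groups. Several of our tools have precedents. Weak $\ell^Q$ norms on hyperbolic cones were studied by Bonk and Saksman \cite{BS} and Lindquist \cite{Lin}, and Section \ref{sec:upper} follows the scheme of \cite{HMT} once a suitable weight is available. The passage from Loewner estimates to a Poincar\'e inequality by chaining goes back to Heinonen and Koskela \cite{HK}; see \cite{MS} for a discrete version. Drawing expanders along random paths is an idea from \cite{KB,GG}, and its relation to separation profiles is developed by Barrett and Hume \cite{BH}.

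\smallskip
\noindent\textbf{Outline.}
Section \ref{sec:preli} contains the definitions and the statements of the results. In Section \ref{sec:chain} we prove the two basic estimates involving $\nu^\sharp$. The upper bounds in \eqref{intro.formula} are proved in Section \ref{sec:upper} and the lower bounds in Section \ref{sec:lower}. Section \ref{sec:double} treats the counterexample, two lemmas for which are postponed to the appendix.

\begin{ntn}
We write $A\lesssim B$ if $A\le CB$ for a constant $C$ depending only on the underlying space or group and on $p$, and $A\asymp B$ if $A\lesssim B\lesssim A$. Balls $B(x,r)$ are open, and $tB(x,r)=B(x,tr)$. A \emph{curve} is a continuous image of $[0,1]$. In particular, a connected finite union of curves is a curve.
\end{ntn}

\section{Preliminaries and results}\label{sec:preli}

\subsection{Hyperbolic cones and combinatorial moduli}

Let $(Z,d)$ be a compact doubling metric space, normalized so that $\diam Z=1/2$. For $k\ge0$, fix a maximal $2^{-k}$-separated set $\{z_v\}_{v\in V_k}$ in $Z$, the index sets $V_k$ being disjoint. For $v\in V_k$ put
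\[
\abs{v}=k,\qquad r_v=2^{-k},\qquad B_v=B(z_v,r_v).
\]
For each $x\in Z$ choose $\pi_k(x)\in V_k$ with $x\in B_{\pi_k(x)}$. The set $V_0$ has one element, the \emph{root}.

\begin{dfn}
The \emph{hyperbolic cone} $X$ over $Z$ is the graph on $\bigcup_{k\ge0}V_k$ in which distinct $v,w$ are adjacent if their levels differ by at most one and $2B_v\cap2B_w\ne\emptyset$. We write $X_k=V_0\cup\dots\cup V_k$.
\end{dfn}

The graph $X$ has bounded degree. If $Z$ is the boundary of a non-elementary hyperbolic group with a visual metric, then $X$ is quasi-isometric to the group (see \cite{BP}).

For $\rho\colon V_k\to[0,\infty)$ and a curve $\gamma$, define
\[
L_\rho(\gamma)=\sum_{u\in V_k;\,B_u\cap\gamma\neq\emptyset}\rho(u).
\]
We call $\rho$ \emph{admissible} for a family $\mathcal{F}$ of curves if $L_\rho\ge1$ on $\mathcal{F}$. Fix $Q>1$, and let $\Mod_k(\mathcal{F})$ be the infimum of $\sum_u\rho(u)^Q$ over admissible $\rho$. This quantity is monotone and subadditive in $\mathcal{F}$. We write $\Mod_k(E,F)$ when $\mathcal{F}$ consists of the curves meeting both $E$ and $F$.

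\begin{dfn}[{\cite[Definition 2.4]{BK}}]
An arcwise connected space $Z$ as above has the \emph{combinatorial $Q$-Loewner property} if there are positive increasing functions $\phi,\psi$ on $(0,\infty)$ with $\psi(0+)=0$ such that
\begin{equation}\label{CLP}
\phi(\Delta^{-1})\le\Mod_k(E,F)\le\psi(\Delta^{-1}),\qquad \Delta=\frac{\dist(E,F)}{\min\{\diam E,\diam F\}},
\end{equation}
for all disjoint continua $E,F$ and all $k$ with $2^{-k}\le\min\{\diam E,\diam F\}$.
\end{dfn}

Such a space is linearly connected \cite[Section 2]{BK}: there is $C_{\rm LC}\ge1$ such that any $x,y\in Z$ lie on a curve of diameter at most $C_{\rm LC}\,d(x,y)$.

\begin{ass}\label{ass.CLP}
The space $Z$ has the combinatorial $Q$-Loewner property for some $Q>1$, and $X$ is its hyperbolic cone. We set $q=Q/(Q-1)$.
\end{ass}

\subsection{$p$-energies and profiles of graphs}

For a finite graph $\Gamma$ with $\abs{\Gamma}\ge2$ vertices and $1\le p<\infty$, set
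\[
\E_p^\Gamma(f)=\sum_{\text{edges }\{v,w\}}\abs{f(v)-f(w)}^p,\qquad
h_p(\Gamma)=\inf_{f\text{ non-constant}}\frac{\E_p^\Gamma(f)^{1/p}}{\norm{f-f_\Gamma}_{\ell^p(\Gamma)}},
\]
where $f_\Gamma$ is the mean of $f$. Recall that $\norm{f-f_\Gamma}_p\le2\norm{f-c}_p$ for every $c\in\R$.

\begin{dfn}
Let $Y$ be an infinite connected graph of bounded degree. Its \emph{$L^p$-Poincar\'e profile} is
\[
\Lambda^p_Y(n)=\sup\{\abs{\Gamma}\,h_p(\Gamma)\mid \Gamma\text{ is a subgraph of }Y,\ 2\le\abs{\Gamma}\le n\}.
\]
Its \emph{separation profile} $\sep_Y(n)$ is the least $s$ with the following property: every subgraph $\Gamma$ with $\abs{\Gamma}\le n$ has a set of at most $s$ vertices whose removal leaves components of size at most $\abs{\Gamma}/2$. The profiles of a finitely generated group are those of a Cayley graph.
\end{dfn}

Write $f\preceq g$ if $f(n)\le Cg(Cn+C)+C$ for some $C$.

\begin{prop}[\cite{HMT}]\label{prop.HMT}
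For $1\le p<\infty$ we have $\sep_Y\preceq\Lambda^1_Y\preceq\Lambda^p_Y$ and $\Lambda^1_Y\preceq\sep_Y$. If $Y$ and $Y'$ are quasi-isometric, then $\Lambda^p_Y\preceq\Lambda^p_{Y'}$.
\end{prop}

\subsection{Main results}

\begin{thm}\label{thm.main1}
Under Assumption \ref{ass.CLP}, the estimate \eqref{intro.formula} holds for every $p\in[1,\infty)$ and $n\ge2$. Moreover, $\sep_X(n)\asymp n^{1-1/Q}$.
\end{thm}

By quasi-isometry invariance we obtain the following.

\begin{cor}
The same estimates hold for every hyperbolic group whose boundary has the combinatorial $Q$-Loewner property.
\end{cor}

\begin{rmk}
Theorem \ref{thm.main1} applies to the Sierpi\'nski carpet and the Menger sponge \cite[Theorem 4.1]{BK}, with $Q$ the Ahlfors regular conformal dimension. In view of \cite{CJQ,WWZ}, the validity of \eqref{intro.formula} does not force the conformal dimension to be attained. The theorem also covers compact Ahlfors $Q$-regular $Q$-Loewner spaces, including the exponents $p<Q$ for which they have no $(1,p)$-Poincar\'e inequality.
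\end{rmk}

Next let $H<\mathrm{PSL}_2(\mathbb{C})$ be a torsion-free cocompact lattice, let $\langle c\rangle$ be a maximal cyclic subgroup of $H$, and let $G=H*_{\langle c\rangle}H'$, where $H'$ is a copy of $H$. Then $G$ is hyperbolic \cite{BF}. By a theorem of Carrasco and Mackay \cite{CM}, its boundary has the same Ahlfors regular conformal dimension as that of $H$, namely $2$.

\begin{thm}\label{thm.main2}
For all large $n$, we have $\Lambda^2_G(n)\gtrsim(n\log n\,\log\log n)^{1/2}$. In particular, \eqref{intro.formula} fails for $G$.
\end{thm}

We do not determine the exact order of $\Lambda^2_G$.

\section{Estimates of moduli and chains of balls}\label{sec:chain}

Assumption \ref{ass.CLP} is in force in Sections \ref{sec:chain}--\ref{sec:lower}.

\subsection{Upper estimates of moduli}

We first put the upper bound in \eqref{CLP} into two convenient forms.

\begin{lem}\label{lem.annulus}
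Let $x\in Z$ and $k\ge0$.
\begin{itemize}
\item[(1)] For $R>0$ and $\delta\in(0,1)$, the family of curves in $B(x,R)$ of diameter at least $\delta R$ has $\Mod_k\le C(\delta)$.
\item[(2)] If $s\ge2^{-k}$, $J\in\mathbb{N}$ and $R\ge4^{J+1}s$, then the family of curves meeting both $B(x,s)$ and $Z\setminus B(x,R)$ has $\Mod_k\lesssim J^{1-Q}$.
\end{itemize}
\end{lem}

\begin{proof}
(1) We may assume $\delta R\le1/2$. Put $s=\delta R/(8C_{\rm LC})$. If $2^{-k}>s/2$, then at most $C(\delta)$ balls of level $k$ meet $B(x,R)$, and the indicator function of these balls is admissible.

Otherwise, cover $B(x,R)$ by $N(\delta)$ balls of radius $s$. By linear connectedness, the $i$-th of them lies in a continuum $K_i$ with $s/2\le\diam K_i\le\delta R/4$. Every curve of the family meets two continua $K_i,K_j$ with $\dist(K_i,K_j)\ge\delta R/2$. Hence the modulus is at most $N(\delta)^2\psi(1/2)$.

(2) For $1\le j\le J$, each curve of the family has a subcurve of diameter at least $4^js$ in $\{4^js\le d(x,\cdot)\le2\cdot4^js\}$. By (1), there is an admissible $\rho_j$ with $\sum\rho_j^Q\lesssim1$ that is supported on the balls meeting this annulus. These supports are disjoint, so $J^{-1}\sum_j\rho_j$ gives the bound.
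\end{proof}

\subsection{From paths in $X$ to curves in $Z$}

Given constants $M_*\ge12$ and $\varepsilon_*\in(0,1/600)$, a finite Borel measure $\nu$ on $Z$ and $v\in X$, define
\begin{equation}\label{dfn.sharp}
\nu^\sharp(v)=\inf_{y\in Z}\nu\bigl(M_*B_v\setminus B(y,\varepsilon_*r_v)\bigr).
\end{equation}
Let $k_*$ be the least integer with $2^{-k_*}\le\varepsilon_*$. To $\rho\colon V_k\to[0,\infty)$ we associate the measure $\nu_\rho=\sum_{u\in V_k}\rho(u)^Q\delta_{z_u}$.

\begin{prop}\label{prop.chain}
The constants $M_*$ and $\varepsilon_*$ can be chosen so that the following holds. For every $\rho\colon V_k\to[0,\infty)$ and every path $v_0,\dots,v_m$ in $X_{k-k_*}$, there is a curve $\gamma$ meeting $B_{v_0}$ and $B_{v_m}$ with
\[
L_\rho(\gamma)\lesssim\sum_{i=0}^m\nu_\rho^\sharp(v_i)^{1/Q}.
\]
\end{prop}

The choice of constants is made in the next lemma and is kept afterwards.

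\begin{lem}\label{lem.join}
For suitable $M_*$ and $\varepsilon_*$, the following holds. Let $\rho\colon V_k\to[0,\infty)$ and $v\in X_{k-k_*}$. Let $E,F\subseteq10B_v$ be continua whose diameters and mutual distance are at least $r_v/256$. Then some curve $\gamma$ meeting $E$ and $F$ satisfies $L_\rho(\gamma)\lesssim\nu_\rho^\sharp(v)^{1/Q}$.
\end{lem}

\begin{proof}
Write $r=r_v$, and let $y\in Z$. By \eqref{CLP}, we have $\Mod_k(E,F)\ge\phi(1/5120)\eqqcolon3c_0$. By Lemma \ref{lem.annulus}-(2), the curves meeting $E$ and leaving $(M_*-1)B_v$ have modulus at most $c_0$ if $M_*$ is large. A curve meeting both $E$ and $F$ cannot lie in $B(y,r/600)$. So, by the same lemma, those that also meet $B(y,2\varepsilon_*r)$ have modulus at most $c_0$ if $\varepsilon_*$ is small. These choices do not depend on $v$, $y$ or $k$.

The remaining curves meeting $E$ and $F$ have modulus at least $c_0$. Since $2^{-k}\le\varepsilon_*r$, they meet only balls $B_u$, $u\in V_k$, with $z_u\in U_y\coloneqq M_*B_v\setminus B(y,\varepsilon_*r)$. Hence the least value of $L_\rho$ on these curves is at most $c_0^{-1/Q}\nu_\rho(U_y)^{1/Q}$. As $\nu_\rho$ has finite support, we can take $y$ to realize the infimum in \eqref{dfn.sharp}.
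\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.chain}]
Let $v\in X_{k-k_*}$ and $r=r_v$. There is a curve from $z_v$ to a point at distance $r/4$ from it. This curve has subcurves
\[
E\subseteq\{d(z_v,\cdot)\le r/16\},\qquad F\subseteq\{3r/16\le d(z_v,\cdot)\le r/4\}
\]
of diameter at least $r/16$. Join them by Lemma \ref{lem.join}, and follow the joining curve from a point of $E$ until it has moved a distance $r/16$. We get a curve $\gamma_v\subseteq B_v$ with $\diam\gamma_v\ge r/16$ and $L_\rho(\gamma_v)\lesssim\nu_\rho^\sharp(v)^{1/Q}$.

Now let $v=v_i$ and $w=v_{i+1}$. Both $\gamma_v$ and $\gamma_w$ lie in $8B_v$ and have diameter at least $r/32$. Choose $e\in\gamma_v$ and $e'\in\gamma_w$ with $d(e,e')\ge r/64$. In the closed balls of radius $r/256$ about $e$ and $e'$, choose subcurves of $\gamma_v$ and $\gamma_w$ of diameter at least $r/256$. Lemma \ref{lem.join} joins them by a curve $\gamma_i'$ with $L_\rho(\gamma_i')\lesssim\nu_\rho^\sharp(v_i)^{1/Q}$. The union of all $\gamma_{v_i}$ and $\gamma_i'$ is the required curve.
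\end{proof}

\subsection{A weak-type estimate}

The next lemma uses only that $Z$ is doubling. The first step of its proof is the familiar linear bound on the size of a net-tree (compare \cite{HPM}).

\begin{lem}\label{lem.weak}
For every finite Borel measure $\nu$ on $Z$ and every $t>0$,
\[
\#\{v\in X\mid\nu^\sharp(v)>t\}\lesssim\nu(Z)/t.
\]
\end{lem}

\begin{proof}
Say that a finite set $Y\subseteq Z$ \emph{splits} $v$ if $M_*B_v$ contains two points of $Y$ at distance at least $\varepsilon_*r_v$. We claim that $Y$ splits $O(\#Y)$ vertices.

Choose $Y_0\subseteq Y_1\subseteq\cdots$ with $Y_j$ a maximal $2^{-j}$-separated subset of $Y$, and put $b(y)=\min\{j\mid y\in Y_j\}$. Suppose that $Y$ splits $v$, and let $j=\abs{v}+k_*+1$. Approximating the two points by points of $Y_j$, we find distinct $y,y'\in Y_j\cap(M_*+1)B_v$, say with $b(y)\ge b(y')$. Then $b(y)\le j$ and
\[
2^{-b(y)}\le d(y,y')\le2(M_*+1)r_v.
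\]
Thus $r_v\asymp2^{-b(y)}$ and $d(z_v,y)\lesssim2^{-b(y)}$. By the doubling property, each $y$ arises in this way from boundedly many $v$. This proves the claim.

We may assume $t<\nu(Z)$. Put $m=\lceil\nu(Z)/t\rceil$, and let $Y$ consist of $2m$ independent points with law $\nu/\nu(Z)$. Let $\nu^\sharp(v)>t$. With probability at least $1-(1-1/m)^m\ge1/2$, one of the first $m$ points lies in $M_*B_v$; call the first such point $y$. Given $y$, one of the last $m$ points lies in $M_*B_v\setminus B(y,\varepsilon_*r_v)$ with probability at least $1/2$. So $Y$ splits $v$ with probability at least $1/4$. Taking expectations in the claim finishes the proof.
\end{proof}

\section{Upper bounds of profiles}\label{sec:upper}

\begin{prop}\label{prop.upper}
For $1\le p<\infty$ and $n\ge2$,
\[
\Lambda^p_X(n)\lesssim n^{1-1/p}\Bigl(\sum_{i=1}^ni^{-p/Q}\Bigr)^{1/p}.
\]
\end{prop}

\begin{proof}
The right-hand side increases with $n$, so it suffices to bound $n\,h_p(\Gamma)$ for a subgraph $\Gamma$ with exactly $n$ vertices, where $n$ is large.

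We first find two well-separated parts of $\Gamma$. Put
\[
S(x,r)=\{v\in X\mid d(x,z_v)<r,\ r_v\le r\}.
\]
By the doubling property there is $N_0$ such that, for dyadic $r$, each $S(x,8r)$ is covered by $N_0$ sets of the form $S(x',r/2)$ and $N_0$ further vertices. Let $r=2^{-j}$, where $j\ge0$ is the largest integer for which some $x$ satisfies
\[
\#(\Gamma\cap S(x,r))\ge n/(4N_0).
\]
It exists because $S(x,1)=X$ and $\Gamma$ is finite. By maximality, $\#(\Gamma\cap S(x,8r))\le n/4+N_0\le n/2$.

Take $k$ with $\Gamma\subseteq X_{k-k_*}$. By Lemma \ref{lem.annulus}-(1), there is $\rho$ on $V_k$ with $\nu_\rho(Z)\lesssim1$ that is admissible for the curves in $B(x,8r)$ of diameter at least $r$. The set $U=\{v\in S(x,60r)\mid r_v\ge r\}$ has boundedly many elements. Define
\[
g=\mathbf{1}_U+C_1(\nu_\rho^\sharp)^{1/Q},
\]
where $C_1$ is the constant in Proposition \ref{prop.chain}.

We claim that $\sum_ig(v_i)\ge1$ for every path $v_0,\dots,v_m$ in $X_{k-k_*}$ from $S(x,r)$ to the complement of $S(x,8r)$. We may stop the path when it first leaves $S(x,8r)$, so that it lies in $S(x,60r)$. If it meets $U$, the claim is clear. Otherwise $r_{v_m}<r$, and hence $d(x,z_{v_m})\ge8r$. The curve given by Proposition \ref{prop.chain} then meets both $B(x,2r)$ and $Z\setminus B(x,7r)$, so its $\rho$-length is at least $1$. This proves the claim.

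Give each edge $\{v,w\}$ of $X_{k-k_*}$ the length $g(v)+g(w)$, and let $f$ be the minimum of $1$ and the resulting distance from $S(x,r)\cap X_{k-k_*}$. Then $f=0$ on $\Gamma\cap S(x,r)$ and $f=1$ on $\Gamma\setminus S(x,8r)$. Consequently $\norm{f-f_\Gamma}_{\ell^p(\Gamma)}^p\gtrsim n$. By Lemma \ref{lem.weak}, the $i$-th largest value of $g$ is $O(i^{-1/Q})$. Since $X$ has bounded degree,
\[
\E_p^\Gamma(f)\lesssim\sum_{v\in\Gamma}g(v)^p\lesssim\sum_{i=1}^ni^{-p/Q}.\qedhere
\]
\end{proof}

\section{Construction of well-connected subgraphs}\label{sec:lower}

\subsection{A Poincar\'e inequality and the range $p\ge Q$}

Choose points $x_\omega\in Z$, indexed by finite binary words, such that $x_{\omega0}=x_\omega$ and $d(x_{\omega1},x_\omega)=8^{-\abs{\omega}}/4$. This is possible because $Z$ is connected. If $\omega'$ extends $\omega$, then $d(x_\omega,x_{\omega'})\le\frac27\,8^{-\abs{\omega}}$. It follows that distinct words of the same length whose longest common prefix has length $i$ give points at distance at least $8^{-i}/6$.

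Let $\mu_L$ be the uniform probability measure on $A_L=\{x_\omega\mid\abs{\omega}=L\}$. The separation above gives
\begin{equation}\label{frostman}
\mu_L(B(z,r))\le(12r)^{1/3}\qquad\text{for }z\in Z,\ r\ge8^{-L}.
\end{equation}
Let $d_\rho(x,y)$ be the least value of $L_\rho$ on the curves containing $x$ and $y$.

\begin{lem}\label{lem.PI}
If $k_*\le k\le3L$ and $\rho\colon V_k\to[0,\infty)$, then
\[
\iint d_\rho(x,y)^Q\,d\mu_L(x)\,d\mu_L(y)\lesssim\sum_{u\in V_k}\rho(u)^Q.
\]
\end{lem}

\begin{proof}
Put $l=k-k_*$, and apply Proposition \ref{prop.chain} to the path
\[
\pi_l(x),\dots,\pi_0(x)=\pi_0(y),\dots,\pi_l(y).
\]
Join $x$ and $y$ to the resulting curve by curves of diameter at most $2C_{\rm LC}2^{-l}$. These two curves meet boundedly many balls of level $k$. With $M=M_*+2C_{\rm LC}+1$, we obtain
\[
d_\rho(x,y)\lesssim W(x)+W(y),\qquad W(x)=\sum_{j=0}^l\nu_\rho\bigl(B(x,M2^{-j})\bigr)^{1/Q}.
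\]
By Fubini's theorem and \eqref{frostman}, the $j$-th term of $W$ has $L^Q(\mu_L)$-norm $O(2^{-j/(3Q)}\nu_\rho(Z)^{1/Q})$. Summing over $j$ proves the lemma.
\end{proof}

\begin{prop}\label{prop.critical}
For large $n$, we have $\Lambda^p_X(n)\gtrsim n^{1-1/p}$ for every $p\in[1,\infty)$, and $\Lambda^Q_X(n)\gtrsim n^{1-1/Q}(\log n)^{1/Q}$.
\end{prop}

\begin{proof}
Let $L$ be large. For $\omega\in\{0,1\}^L$ and $0\le j\le3L$, put $t_j(\omega)=\pi_j(x_{\omega'})$, where $\omega'$ is the prefix of $\omega$ of length $\lceil j/3\rceil$. Since $x_\omega\in2B_{t_j(\omega)}$, the vertices $t_j(\omega)$ and $t_{j+1}(\omega)$ are adjacent. Let $T$ be the subgraph induced by all these vertices.

The set $A_{\lceil j/3\rceil}$ is $2^{-j}/6$-separated. So, for uniformly distributed $\omega$, each value of $t_j(\omega)$ is taken with probability comparable to $2^{-j/3}$. In particular $\abs{T}\asymp2^L$. For a function $f$ on $T$ put $f_j=f\circ t_j$, and take norms with respect to the uniform probability on $\{0,1\}^L$. Then, for $a\in\R$,
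\begin{equation}\label{vertical}
\norm{f_{j+1}-f_j}_p^p\lesssim2^{-j/3}\E_p^T(f),\qquad
\sum_{v\in T\cap V_j}\abs{f(v)-a}^p\lesssim2^{j/3}\norm{f_j-a}_p^p.
\end{equation}
Taking for $a$ the value at the root gives $\sum_T\abs{f-a}^p\lesssim2^L\E_p^T(f)$. Hence $h_p(T)\gtrsim2^{-L/p}$, which is the first assertion.

For the second, choose $\alpha\ge1$ with $\#X_k\lesssim2^{\alpha k}$ for all $k$, and put $k=\lfloor L/(2\alpha)\rfloor$. Let $\Gamma$ be the subgraph induced by $T\cup X_k$, so that $\abs{\Gamma}\asymp2^L$. Let $f$ be a function on $\Gamma$ with $\E_Q^\Gamma(f)=1$. For some $j\in[k/2,k]$, the edges inside $V_j$ carry energy at most $2/k$.

For $u\in V_j$, let $\rho(u)$ be the largest value of $\abs{f(u)-f(u')}$ over the neighbors $u'\in V_j$ of $u$. The balls of level $j$ that meet a given curve form a connected subgraph, so $\abs{f(\pi_j(x))-f(\pi_j(y))}\le d_\rho(x,y)$. Let $a$ be the mean of $f_j$. Lemma \ref{lem.PI}, applied at level $j$ with the measure $\mu_{\lceil j/3\rceil}$, gives $\norm{f_j-a}_Q^Q\lesssim1/k$. By \eqref{vertical}, the same bound holds for $f_i$ whenever $j\le i\le3L$, and hence
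\[
\sum_{v\in T\setminus X_k}\abs{f(v)-a}^Q\lesssim2^L/k.
\]
The graph $X_k$ has diameter at most $2k$, and $a$ is an average of values of $f$ on $X_k$. Therefore
\[
\sum_{v\in X_k}\abs{f(v)-a}^Q\lesssim2^{L/2}k^{Q-1}\lesssim2^L/k.
\]
Thus $h_Q(\Gamma)^Q\gtrsim L2^{-L}$, as required.
\end{proof}

\subsection{Random curves}

Let $A_k^0$ and $A_k^1$ be the two halves of $A_k$ determined by the first letter. Their distance is at least $1/6$. The next lemma starts from the usual duality between moduli and measures on curves, and then controls all levels at once.

\begin{lem}\label{lem.random}
Let $k\ge k_*$. There are finitely supported laws $\PP_{x,y}$ on the curves containing $x$ and $y$, for $x\in A_k^0$ and $y\in A_k^1$, with the following property. Choose $x,y$ independently and uniformly, then choose $\gamma$ according to $\PP_{x,y}$, and put $P(v)=\PP(\gamma\cap10B_v\ne\emptyset)$. Then
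\begin{equation}\label{hit}
\#\{v\in X_{k-k_*}\mid P(v)>t\}\lesssim t^{-q}\qquad\text{for }0<t\le1,
\end{equation}
with a constant independent of $k$.
\end{lem}

\begin{proof}
For a choice of laws put $J(u)=\PP(\gamma\cap B_u\neq\emptyset)$, $u\in V_k$. Since $V_k$ has finitely many subsets, the possible vectors $J$ form a compact convex set. Choose the laws to minimize $\norm{J}_q$, and put $\rho=J^{q-1}$. Then $\sum\rho J\le\sum\rho J'$ for every other possible vector $J'$. Taking for $J'$ the vector given by $\rho$-shortest curves and using Lemma \ref{lem.PI}, we get
\[
\norm{J}_q^q\le4\iint d_\rho\,d\mu_k\,d\mu_k\lesssim\norm{\rho}_Q=\norm{J}_q^{q-1}.
\]
So the measure $\sigma=\sum_{u\in V_k}J(u)^q\delta_{z_u}$ has bounded mass.

Let $v\in X_{k-k_*}$ with $r=r_v\le1/8$, and let $z\in Z$. Suppose that $\gamma$ meets $10B_v$. Since $\diam\gamma\ge r$, it has a subcurve in $11B_v$ of diameter at least $r/2$. That subcurve has a point at distance at least $r/4$ from $z$, and hence a further subcurve of diameter at least $r/8$ in $11B_v\setminus B(z,r/8)$.

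By Lemma \ref{lem.annulus}-(1), the family of all such subcurves has an admissible function $\rho'$ on $V_k$ with $\norm{\rho'}_Q\lesssim1$. We may assume that $\rho'(u)=0$ unless $z_u\in M_*B_v\setminus B(z,\varepsilon_*r)$. By H\"older's inequality,
\[
P(v)\le\mathbb{E}[L_{\rho'}(\gamma)]=\sum_u\rho'(u)J(u)\lesssim\sigma\bigl(M_*B_v\setminus B(z,\varepsilon_*r)\bigr)^{1/q}.
\]
As $z$ is arbitrary, $P(v)^q\lesssim\sigma^\sharp(v)$. Only boundedly many vertices have $r_v>1/8$, so Lemma \ref{lem.weak} gives \eqref{hit}.
\end{proof}

We now draw a graph along such curves. Where the curves come close together, we follow them at a deeper level of $X$. This keeps the congestion bounded without any logarithmic loss in the number of vertices.

\begin{prop}\label{prop.wiring}
There is $\kappa\in\mathbb{N}$ with the following property. For every $3$-regular graph $\mathcal{H}$ with $N$ vertices, there are vertices $v_a\in X$ for the vertices $a$ of $\mathcal{H}$, and connected sets $P_e\subseteq X$ for its edges $e$, such that
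\begin{itemize}
\item[(1)] $v_a,v_b\in P_e$ if $e=\{a,b\}$;
\item[(2)] each vertex of $X$ lies in at most $\kappa$ of the sets $P_e$;
\item[(3)] $\#\bigcup_eP_e\lesssim N^q$.
\end{itemize}
\end{prop}

\begin{proof}
Subdivide every edge once. It suffices to treat the resulting graph, which is bipartite, has degrees at most $3$ and has $m=3N$ edges. Put $b_*=\lfloor q\rfloor+1$ and $\kappa=5b_*$. If $m\le\kappa$, send everything to the root. So let $m>\kappa$.

Let $k$ be large. For each vertex $a$, choose $x_a$ independently and uniformly in $A_k^0$ or $A_k^1$, according to the side of $a$. Given these points, choose for each edge $e=\{a,b\}$ an independent curve $\gamma_e$ with law $\PP_{x_a,x_b}$. Call $v\in X_{k-k_*}$ \emph{crowded} if $10B_v$ meets more than $\kappa$ of these curves.

Among any $\kappa$ edges there are $b_*$ pairwise disjoint ones, and the curves of pairwise disjoint edges are independent. So $v$ is crowded with probability at most $\min\{1,(mP(v))^{b_*}\}$. By \eqref{hit} and $b_*>q$, the expected number of crowded vertices is at most
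\[
\#\{P>1/m\}+\sum_{i\ge0}2^{-ib_*}\#\{P>2^{-i-1}/m\}\le C_2m^q,
\]
where $C_2$ does not depend on $k$. Take $k\ge k_*+C_2m^q$, and fix an outcome with at most $C_2m^q$ crowded vertices. Then some level $j_0\le k-k_*$ contains no crowded vertex.

For $x\in Z$, let $s(x)$ be the $(\kappa+1)$-st smallest of the numbers $\dist(x,\gamma_e)$. The function $s$ is $1$-Lipschitz, and $9\cdot2^{-j_0}\le s\le1/2$. Define $j(x)$ and $v(x)$ by
\[
s(x)/8<2^{-j(x)}\le s(x)/4,\qquad v(x)=\pi_{j(x)}(x).
\]
Then $j(x)<j_0$. Put $v_a=v(x_a)$ and $P_e=\{v(x)\mid x\in\gamma_e\}$.

If $d(x,x')<2^{-j_0}$, then $\abs{j(x)-j(x')}\le1$ and $x'\in2B_{v(x)}\cap B_{v(x')}$, so $v(x)$ and $v(x')$ are equal or adjacent. Hence $P_e$ is connected, and (1) is clear. Since $B_{v(x)}\subseteq B(x,s(x)/2)$, this ball meets at most $\kappa$ curves, which gives (2). Finally, $10B_{v(x)}$ contains the closed ball of radius $s(x)$ about $x$. So every $v(x)$ is crowded, which gives (3).
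\end{proof}

\subsection{Proof of Theorem \ref{thm.main1}}

The upper bounds in \eqref{intro.formula} are Proposition \ref{prop.upper}. With Proposition \ref{prop.HMT}, they give
\begin{equation}\label{sep.upper}
\sep_X(t)\lesssim t^{1/q}\qquad\text{for all }t>0.
\end{equation}
The lower bounds for $p\ge Q$ are Proposition \ref{prop.critical}. By Proposition \ref{prop.HMT}, it remains to show that $\sep_X(n)\gtrsim n^{1/q}$ for large $n$.

There is $c_1>0$ such that, for every large even $N$, some $3$-regular graph $\mathcal{H}$ with $N$ vertices has at least $c_1\#A$ edges leaving each set $A$ of at most $N/2$ vertices (see \cite{HLW}). Choose $N\asymp n^{1/q}$ so that the subgraph $\Gamma$ induced by the set $\bigcup_eP_e$ of Proposition \ref{prop.wiring} has at most $n$ vertices.

Call a subgraph \emph{heavy} if it contains $v_a$ for more than $N/2$ vertices $a$. Start with $\Gamma_0=\Gamma$. Given $\Gamma_i$ with $\abs{\Gamma_i}\le2^{-i}n$, delete at most $\sep_X(2^{-i}n)$ of its vertices so that all remaining components have at most $\abs{\Gamma_i}/2$ vertices. Let $\Gamma_{i+1}$ be the heavy component if there is one, and stop otherwise. The set $S$ of all deleted vertices leaves no heavy component in $\Gamma$.

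Now delete from $\mathcal{H}$ the edges $e$ with $P_e\cap S\ne\emptyset$. There are at most $\kappa\#S$ of them. Each remaining component has at most $N/2$ vertices, so $\kappa\#S\ge c_1N/2$. By \eqref{sep.upper}, for every $I\in\mathbb{N}$,
\[
n^{1/q}\lesssim\#S\le\sum_{i\ge0}\sep_X(2^{-i}n)\le I\sep_X(n)+C2^{-I/q}n^{1/q}.
\]
For a large constant $I$ the last term can be absorbed. This completes the proof.\qed

\section{Proof of Theorem \ref{thm.main2}}\label{sec:double}

In Proposition \ref{prop.critical}, each level contributed a fixed amount of energy. For $G$ we show that the $j$-th level contributes at least a multiple of $\log j$, because of detours through the cosets of $H'$.

We use the model $\HH^3=\R^2\times(0,\infty)$. Let $\ell$ be the axis of $c$ and $\tau$ its translation length. Identify $H$ with the orbit of a point of $\ell$, and do the same for $H'$ in a second copy of $\HH^3$. Let $[z,y]\in H$ be an orbit point nearest to $(z,y)$. We generate $G$ by finite generating sets of $H$ and $H'$. Elements of $H$, or of $H'$, at bounded hyperbolic distance are joined by paths of bounded length in that subgroup. We use this without further comment.

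A \emph{lift} is a geodesic $h\ell$ with $h\in H$. Lifts correspond to the cosets $h\langle c\rangle$, and distinct lifts give disjoint cosets $hH'$. A ball of bounded radius meets boundedly many lifts. The following two lemmas are proved in the appendix.

\begin{lem}\label{lem.direction}
There is $R\ge1$ such that, for all $z\in\R^2$, $y>0$ and unit vectors $\xi\in\R^2$, some lift has endpoints $a,b\in B(z,Ry)$ with $\abs{\xi\cdot(a-b)}\ge y/R$.
\end{lem}

Fix a smooth radial probability density $\eta$ supported in the unit disc. For $u\in W^{1,2}(\R^2)$, let $u_l$ be the convolution of $u$ with $4^l\eta(2^l\,\cdot)$. For a dyadic square $D$ of side $2^{-l}$, put
\[
\beta(D)=\sup_{\dist(\cdot,D)\le R2^{-l}}\bigl(\abs{u_{l+1}-u_l}+4^{-l}\abs{\nabla^2u_l}\bigr).
\]

\begin{lem}\label{lem.square}
Summing over all dyadic squares, $\sum_D\beta(D)^2\lesssim\int\abs{\nabla u}^2$.
\end{lem}

Let $\Gamma_0$ be the ball of radius $C_3k$ about the identity in $G$, where $k$ is large and $C_3$ is a large constant. All edges used in the next proposition lie in $\Gamma_0$. For a function $f$ on $\Gamma_0$ and $j\le k$, let $F_j$ be the piecewise bilinear function on $[-3,4]^2$ with $F_j(z)=f([z,2^{-j}])$ for $z\in2^{-j}\mathbb{Z}^2$. We write $\Var$ for the variance on $[0,1]^2$.

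\begin{prop}\label{prop.gain}
For some $j\in[k/2,k]$, we have $\Var(F_j)\lesssim\E_2^{\Gamma_0}(f)/(k\log k)$.
\end{prop}

\begin{proof}
Let $j\in[k/2,k]$. Let $E_j$ be the energy of $f$ on the edges of $H$ within a large fixed distance of $[-3,4]^2\times\{2^{-j}\}$. Subtract from $F_j$ its mean over $[-3,4]^2$, and multiply by a fixed cutoff that is supported in this square and equals $1$ on $[-2,3]^2$. By the Poincar\'e inequality, the resulting function $u$ satisfies
\[
\int\abs{\nabla u}^2\lesssim E_j,\qquad\Var(u)=\Var(F_j).
\]

Fix $i_0$ with $2^{i_0}\ge R$. For $i_0\le i<j$, let $\mathcal{L}_i$ be the set of lifts $\lambda$ whose endpoints $a_\lambda,b_\lambda$ lie in $[-1,2]^2$ and satisfy
\[
2^{-i}/R\le\abs{a_\lambda-b_\lambda}\le2R2^{-i}.
\]
Each lift belongs to boundedly many $\mathcal{L}_i$. We estimate the quantity
\[
\Sigma_j=\sum_{i=i_0}^{j-1}\frac1{j-i}\sum_{\lambda\in\mathcal{L}_i}\abs{u_i(a_\lambda)-u_i(b_\lambda)}^2
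\]
from both sides.

\smallskip
\noindent\textbf{Lower bound.}
Let $D\subseteq[0,1]^2$ be a dyadic square of side $2^{-i}$ with center $z$. Apply Lemma \ref{lem.direction} with $y=2^{-i}$ and $\xi$ parallel to $\nabla u_i(z)$. By Taylor's formula, we get $\lambda\in\mathcal{L}_i$ with
\[
2^{-i}\sup_D\abs{\nabla u_i}\lesssim\abs{u_i(a_\lambda)-u_i(b_\lambda)}+\beta(D).
\]
Each $\lambda$ is obtained from boundedly many $D$. Also,
\[
\Var(u)\lesssim\int_{[0,1]^2}\abs{\nabla u_i}^2+4^{-i}E_j.
\]
Multiply by $1/(j-i)$, sum over $i$ and use Lemma \ref{lem.square}. This gives
\begin{equation}\label{Sigma.lower}
(\log j)\Var(F_j)\lesssim\Sigma_j+E_j.
\end{equation}

\noindent\textbf{Upper bound.}
Let $\lambda\in\mathcal{L}_i$, and let $a$ be an endpoint of $\lambda$. Write $D_l(a)$ for a dyadic square of side $2^{-l}$ containing $a$. By the Cauchy--Schwarz inequality,
\[
\frac{\abs{u_j(a)-u_i(a)}^2}{j-i}\le\sum_{l=i}^{j-1}\beta(D_l(a))^2.
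\]
For $l\ge i$, the geodesic $\lambda$ passes within bounded distance of $(a,2^{-l})$. Hence each square occurs for boundedly many pairs $(i,\lambda)$, and the sum of these terms over $i$ and $\lambda$ is $O(E_j)$.

For each $\lambda$ fix $h_\lambda\in H$, within distance $\tau$ of the highest point of $\lambda$, such that $h_\lambda\ell=\lambda$. Put $t=\lceil(j-i)(\log2)/\tau\rceil$. The elements $h_\lambda c^{\pm t}$ are, in some order, within bounded distance of $(a_\lambda,2^{-j})$ and $(b_\lambda,2^{-j})$. So $\abs{u_j(a_\lambda)-u_j(b_\lambda)}^2$ is bounded by a multiple of $\abs{f(h_\lambda c^t)-f(h_\lambda c^{-t})}^2$ plus the energy on the edges of $H$ near these two points. The sum of the latter energies over $i$ and $\lambda$ is again $O(E_j)$.

In the copy of $\HH^3$ belonging to $H'$, the elements $c^{\pm t}$ lie on the sphere of radius $t\tau$ about the identity. This sphere is uniformly quasi-isometric to the surface of a lattice cube of side $\lceil e^{t\tau}\rceil$. The effective resistance between two points of a square grid of side $s\ge2$ is $O(\log s)$ (see \cite[Chapter 2]{LP}). Therefore
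\[
\abs{f(h_\lambda c^t)-f(h_\lambda c^{-t})}^2\lesssim(j-i)\,E(\lambda,t),
\]
where $E(\lambda,t)$ is the energy of $f(h_\lambda\,\cdot)$ on the edges of $H'$ within a fixed distance of that sphere. Let $E_j'$ be the sum of $E(\lambda,t)$ over $i$ and $\lambda\in\mathcal{L}_i$. We have shown that
\begin{equation}\label{Sigma.upper}
\Sigma_j\lesssim E_j+E_j'.
\end{equation}

Each edge is counted boundedly many times in $\sum_j(E_j+E_j')$. Indeed, an edge of $H$ determines $j$ up to a bounded error. An edge of $h_\lambda H'$ determines $\lambda$, and determines $i$ and $t$, hence $j$, up to bounded errors. So $E_j+E_j'\lesssim\E_2^{\Gamma_0}(f)/k$ for some $j\in[k/2,k]$. Now combine \eqref{Sigma.lower} and \eqref{Sigma.upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main2}]
Let $L$ be large and $k=\lfloor c_2L\rfloor$, where $c_2\in(0,1)$ is so small that $\abs{\Gamma_0}\le2^L$. For a dyadic square $D\subseteq[0,1]^2$ with center $z$ and side $2^{-l}$, where $0\le l\le L$, put $h_D=[z,2^{-l}]$. Let $\Gamma$ be the subgraph induced by $\Gamma_0$ and the balls in $H$ of a large fixed word radius about the elements $h_D$. Then $\abs{\Gamma}\asymp4^L$.

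Let $\E_2^\Gamma(f)=1$. Take $j$ from Proposition \ref{prop.gain}, and let $a$ be the mean of $F_j$ on $[0,1]^2$. Let $f_l$ be the function equal to $f(h_D)$ on each square $D$ of side $2^{-l}$. In $L^2([0,1]^2)$,
\[
\norm{f_j-F_j}^2\lesssim4^{-j},\qquad\norm{f_{l+1}-f_l}^2\lesssim4^{-l}.
\]
Thus $\norm{f_l-a}^2\lesssim1/(k\log k)$ for $j\le l\le L$. Every vertex outside $\Gamma_0$ is within bounded distance in $\Gamma$ of some $h_D$ with $l\ge k$. On $\Gamma_0$, which has diameter $O(k)$, we have $\abs{f-a}^2\lesssim k$. Consequently
\[
\sum_\Gamma\abs{f-a}^2\lesssim k2^L+1+\sum_{l=k}^L4^l\norm{f_l-a}^2\lesssim\frac{4^L}{L\log L}.
\]
Hence $\abs{\Gamma}\,h_2(\Gamma)\gtrsim(4^LL\log L)^{1/2}$, which proves the theorem.
\end{proof}

\appendix
\section{Auxiliary facts}

\subsection{Proof of Lemma \ref{lem.direction}}

Identify $\R^2$ with $\mathbb{C}$, and let $g\in\mathrm{PSL}_2(\mathbb{C})$. We first show that some geodesic $gh\ell$, $h\in H$, has finite endpoints with different real parts.

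Distinct lifts have no common endpoint, so two of these geodesics have four distinct finite endpoints $a,b$ and $a',b'$. For a M\"obius map $\varphi$ with a finite pole $w$ different from these points,
\[
\frac{\varphi(a)-\varphi(b)}{\varphi(a')-\varphi(b')}=\frac{(a-b)(a'-w)(b'-w)}{(a'-b')(a-w)(b-w)}.
\]
The right-hand side is a non-constant rational function of $w$, so it is non-real on a non-empty open set. The poles of the elements of $gHg^{-1}$ are dense, because this group acts minimally on the sphere. So two of the geodesics $gh\ell$ have non-parallel endpoint differences, and one of these differences has non-zero real part.

For $R\ge1$, consider the set of $g$ for which some $gh\ell$ has both endpoints in $B(0,R)$, with real parts differing by more than $1/R$. These sets give an increasing open cover of the compact space $\mathrm{PSL}_2(\mathbb{C})/H$. Hence one $R$ works for all $g$. Apply this to the similarity $g$ that sends $(z,y)$ to $(0,1)$ and the direction $\xi$ to the real direction.\qed

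\subsection{Proof of Lemma \ref{lem.square}}

This is a standard Littlewood--Paley estimate. Let $\varphi$ be $u_{l+1}-u_l$ or an entry of $4^{-l}\nabla^2u_l$. By the rescaled embedding $W^{2,2}\subseteq L^\infty$, the sum over the squares $D$ of side $2^{-l}$ of $\sup_{\dist(\cdot,D)\le R2^{-l}}\abs{\varphi}^2$ is at most
\[
C4^l\sum_{m=0}^24^{-lm}\int\abs{\nabla^m\varphi}^2.
\]
The function $\widehat\eta$ decreases rapidly, and $\widehat\eta(\zeta)=1+O(\abs{\zeta}^2)$ because $\eta$ is radial. By Plancherel's theorem, the last expression is therefore at most
\[
C\int\abs{\zeta}^2\abs{\widehat u(\zeta)}^2\min\bigl\{4^{-l}\abs{\zeta}^2,\,4^l\abs{\zeta}^{-2}\bigr\}\,d\zeta.
\]
The minima have a bounded sum over $l\in\mathbb{Z}$, which gives the lemma.\qed

\end{document}
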